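# Hyperhoop Conjecture in Five Dimensions: Proof of Necessity under Axial Symmetry, and Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperhoop conjecture relates the presence of a horizon in five-dimensional space-time to the area $V_2$ of two-surfaces encircling a mass $M$. We prove its necessary part for all momentarily static, axisymmetric initial data of nonnegative energy density: the horizon is encircled by a hyperhoop with $V_2<12\pi^2G_5M$. No conformal flatness, matter profile or connectedness of the horizon is assumed. The constant is within a factor $3/2$ of the best possible, and the value $8\pi^2$ suggested by line sources is too small for this class. The symmetry cannot be dropped, since a single trapped ring of fixed mass can require arbitrarily large hyperhoops in one direction. We also show that $V_2\le16\pi G_5M$ in every direction is not sufficient for a horizon. The necessary condition and the ring example extend to every space-time dimension $D\ge5$.

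## I. Introduction

Gravity in more than four dimensions admits black strings and black rings, whose horizons can be far longer than the Schwarzschild radius of their mass. A criterion for black hole formation must therefore differ from Thorne's hoop conjecture [1], which compares the circumference of a body in every direction with $4\pi G_4M$. Ida and Nakao [2] proposed to replace the hoop by a closed $(D-3)$-dimensional surface, the hyperhoop. Their conjecture says that *a horizon is present exactly when the hyperhoops around a mass $M$ satisfy $V_{D-3}\lesssim G_DM$ in every direction.*

Yoo, Nakao and Ida [3] made this quantitative for $D=5$. From a numerical study of conformally flat spheroids and of a uniform line source, they arrived at

$$\text{necessary: } V_2\lesssim\frac{\pi}{2}\,16\pi G_5M,\qquad \text{sufficient: } V_2\lesssim16\pi G_5M. \tag{1}$$

Further support comes from point particles [4], convex null shells [5] and spherical sources in six dimensions [6]. Yamada and Shinkai [7] confirmed the first inequality for spheroids, but found a hyperhoop around a ring source that exceeds it. A version based on sweep-outs of the horizon has been checked for exact solutions [8]. In four dimensions the shape of the horizon itself is not controlled by the mass [9], which is a reason to place hoops outside it. Recent tests in four dimensions remain numerical [10].

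The known general theorems concern other quantities. The Schoen–Yau criterion [11] requires a lower bound on the density. The Penrose inequality [12] bounds the three-volume of the horizon. For a tube of radius $W$ and length $L$ it gives $W^2L\lesssim(G_5M)^{3/2}$, which for thin tubes is much weaker than the hyperhoop inequality $WL\lesssim G_5M$. To our knowledge, the latter has not been proved for general axisymmetric data.

Our aim is to decide both conditions (1) analytically. For every momentarily static, axisymmetric hypersurface with a horizon, we find an encircling hyperhoop with

$$V_2<\frac{3\pi}{4}\,16\pi G_5M .$$

We then show by examples that no such bound holds without the symmetry, and that the sufficient condition fails with the constant $16\pi$.

The proof uses Witten's spinor [13] with the boundary condition of Ref. [14]. Level sets of the norm of this spinor were studied by Bray and Finster and by Finster [16]. Our use of its two chiral halves is modelled on Bray's doubling across the horizon [17]. The new ingredient is a divergence identity on the space of symmetry orbits, which converts Witten's energy into the area of a hyperhoop.

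Section II describes the initial data. Sections III–V derive the necessary condition. Sections VI and VII give the two counterexamples, and Sec. VIII is a summary. Appendix A treats $D$ dimensions, and Appendix B shows that the factor $\pi/2$ in (1) can be exceeded. We set $c=1$ and normalize $G_5$ as in Ref. [3].

## II. Momentarily static initial data

Let $\Sigma=\mathbb R^4\setminus\Omega$ be connected, where $\Omega$ is a nonempty bounded open set with smooth boundary. Let $h$ be a smooth metric on $\Sigma$. We require $h-\delta=O(r^{-p})$ for some $p>1$, with the corresponding decay of two derivatives and integrable scalar curvature. For vanishing extrinsic curvature the constraints reduce to

$$\mathcal R=24\pi^2G_5\rho ,$$

and we assume $\rho\ge0$. The ADM mass $M$ is normalized so that $h=f^2\delta$ with $f=1+G_5M/r^2+\cdots$ has mass $M$.

We assume that $\partial\Sigma$ is trapped. This means that its mean curvature $H$, for the unit normal $\nu$ pointing into $\Sigma$, satisfies $H\le0$. An apparent horizon is the case $H=0$. For $h=f^2\delta$, the mean curvature of a hypersurface is given by

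$$f^2H=fH_0+3\,\partial_nf , \tag{2}$$

where $H_0$ and $n$ are the Euclidean mean curvature and outward normal.

As in Ref. [3], axial symmetry means that $\Omega$ and $h$ are invariant under the group $SO(3)$ of rotations fixing the $z$-axis. Away from the axis the metric is then

$$dl^2=q+W^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2).$$

Here $q$ is a metric on the orbit space $Q$, a part of the $(R,z)$ half-plane, and $W$ is the areal radius of the orbits. Both are arbitrary. The conformally flat case is $q=f^2(dR^2+dz^2)$, $W=Rf$.

An invariant closed hypersurface $S$ enclosing $\Omega$ is generated by a curve $c$ in $Q$, possibly disconnected. It carries the longitudinal hyperhoop $\vartheta=\pi/2$, which is the one used in Ref. [3], and the transverse hyperhoops, which are the orbits. We put

$$V_2^{\parallel}=2\pi\int_cW\,ds,\qquad V_2^{\perp}=\sum_{\text{components of }c}4\pi\max W^2 .$$

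A tilted hyperhoop, on which $\vartheta$ varies monotonically along each component of $c$, has area

$$2\pi\int W\sin\vartheta\,\sqrt{ds^2+W^2d\vartheta^2}\le V_2^\parallel+V_2^\perp .$$

## III. A spinor field outside the horizon

Clifford multiplication satisfies $X\cdot X\cdot=-|X|^2$ and exchanges the two chiral parts $\psi_\pm$ of a spinor. We use the following result from the proof of the positive mass theorem for black holes [13–15].

*For the data of Sec. II and every constant spinor $\psi_0$ at infinity, there is a smooth solution of the Dirac equation that tends to $\psi_0$ and satisfies*

$$\psi_-=\nu\cdot\psi_+\ \text{ on }\partial\Sigma,\qquad \int_\Sigma|\nabla\psi|^2\,dV\le6\pi^2G_5M|\psi_0|^2. \tag{3}$$

We choose $\psi_0$ of positive chirality with $|\psi_0|^2=1.01$. Each of $\psi_\pm$ solves the Dirac equation separately. We need no symmetry of these spinors.

Let $(\cdot\,,\cdot)$ be the real part of the spinor inner product averaged over an orbit, and let $\|\cdot\|$ be the associated norm. These averages are functions on $Q$. The functions $u_\pm=\|\psi_\pm\|$ are smooth on $\Sigma$ wherever they are positive, and

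$$u_+=u_-\ \text{ on }\partial\Sigma,\qquad u_+\to|\psi_0|>1,\quad u_-\to0\ \text{ at infinity}. \tag{4}$$

Since $dV=4\pi W^2dA$, where $dA$ is the area element of $q$, we have

$$E:=\sum_\pm\int_QW^2\|\nabla\psi_\pm\|^2dA\le1.01\times\frac{3\pi}{2}G_5M. \tag{5}$$

By (4) the spinor is not parallel, so $M>0$.

In the rest of this section, $\psi$ and $u$ denote either chiral part and its norm. Take an orthonormal frame with $e_1,e_2$ along $Q$ and $e_3,e_4$ along the orbits. Define

$$N\psi=\sum_{i=1,2}e_i\cdot\nabla_i\psi,\qquad T\psi=\sum_{a=3,4}e_a\cdot\nabla_a\psi .$$

The Dirac equation is $N\psi+T\psi=0$.

The spin connection of a warped product gives $W\nabla_a\psi=\hat\nabla_a\psi+\frac12\nabla W\cdot e_a\cdot\psi$, where $\hat\nabla$ is the spin connection of the unit sphere. Hence

$$WT\psi=B\psi+\nabla W\cdot\psi,\qquad B=\sum_ae_a\cdot\hat\nabla_a . \tag{6}$$

On each orbit, $B$ consists of copies of the Dirac operator of the unit two-sphere. It is self-adjoint, and its eigenvalues have modulus at least one. It commutes with $\nabla_i$ and anticommutes with multiplication by $e_i$. In particular,

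$$\beta:=\|B\psi\|\ge u .$$

Define a vector field $J$ on $Q$ by $J(X)=(B\psi,X\cdot\psi)$, so that $|J|\le\beta u$.

**Lemma 1.** *The divergence on $(Q,q)$ satisfies*

$$\operatorname{div}(WJ)=W(B\psi,N\psi)-\beta^2. \tag{7}$$

*On $\partial\Sigma$, the fields built from $\psi_+$ and $\psi_-$ satisfy $J_+(\nu)+J_-(\nu)=0$.*

*Proof.* Multiplication by $e_i$ is skew-adjoint, so

$$(B\nabla_i\psi,e_i\cdot\psi)=-(\nabla_i\psi,e_i\cdot B\psi)=(e_i\cdot\nabla_i\psi,B\psi).$$

Thus $\operatorname{div}J=2(B\psi,N\psi)$. By (6) and the Dirac equation,

$$J(\nabla W)=-W(B\psi,N\psi)-\beta^2 .$$

Together these give (7).

The boundary is a union of orbits and $\nu$ is tangent to $Q$. The boundary condition therefore gives

$$J_-(\nu)=(B(\nu\cdot\psi_+),-\psi_+)=(\nu\cdot B\psi_+,\psi_+)=-J_+(\nu).\qquad\blacksquare$$

We also need the refined Kato inequality [18] with a remainder term. Where $u>0$, put

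$$\phi=u^{-1}\nabla u\cdot\psi,\qquad \Xi=N\psi-\tfrac23\phi .$$

**Lemma 2.** *Where $u>0$,*

$$\|\nabla\psi\|^2\ge\tfrac43|\nabla u|^2+\|\Xi\|^2,\qquad \|\nabla\psi\|\ge\|N\psi\|. \tag{8}$$

*Proof.* Choose the frame so that $\nabla u=|\nabla u|e_1$, and let $x_j=e_j\cdot\nabla_j\psi$ with no summation. Then $\sum_jx_j=0$ and $(x_1,\phi)=\|\phi\|^2=|\nabla u|^2$.

Write $x_1=\phi+y_1$, and $x_j=-\phi/3+y_j$ for $j=2,3,4$. We have $\sum_jy_j=0$ and $(y_1,\phi)=0$. The cross terms therefore cancel, and

$$\|\nabla\psi\|^2=\tfrac43|\nabla u|^2+\sum_j\|y_j\|^2 .$$

Since $\Xi=y_1+y_2=-(y_3+y_4)$, the last sum is at least $\|\Xi\|^2$. The second inequality follows in the same way from $N\psi=x_1+x_2=-(x_3+x_4)$. $\blacksquare$

## IV. How to find a hyperhoop

We build the hyperhoop from level curves of $u_\pm$. For $0<t<1$ put

$$L(t)=\sum_\pm\int_{u_\pm=t}W\,ds,\qquad \tilde L(t)=\sum_\pm\int_{u_\pm=t}W|\nabla W|\,ds .$$

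**Lemma 3.** *For almost every $t\in(0,1)$ and every $\epsilon>0$, there is a smooth invariant hypersurface enclosing $\Omega$ with $V_2^\parallel\le2\pi L(t)+\epsilon$. If every component of $\Omega$ meets the axis, it can be chosen to be a union of three-spheres that also satisfies $V_2^\perp\le4\pi\tilde L(t)+\epsilon$.*

*Proof.* By Sard's theorem, almost every $t$ is a regular value of $u_\pm$ and of their restrictions to $\partial\Sigma$. Choose a nearby regular value $t'<t$ such that $\{u_-=t'\}$ is transverse to $\{u_+=t\}$. Consider

$$U=\Omega\cup\{u_+<t\}\cup\{u_->t'\}.$$

By (4), $U$ is bounded and contains a neighbourhood of $\partial\Sigma$. Its boundary lies in the two level sets. Take $t'$ close to $t$ and round off the edges. The integrals of $W$ and $W|\nabla W|$ over the generating curve are then at most $L(t)$ and $\tilde L(t)$, up to an arbitrarily small error. Discarding the components of $U$ that miss $\Omega$ and filling all cavities only decreases these integrals.

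Suppose now that every component of $\Omega$ meets the axis. A closed loop in the generating curve would bound either a cavity or a component missing the axis, and both have been removed. So the curve consists of arcs with both ends on the axis. On each arc $W$ vanishes at the ends, which gives $\max W^2\le\int W|dW|\le\int W|\nabla W|\,ds$. $\blacksquare$

To estimate $L$, let $\alpha(u)$ be a Lipschitz function with values in $[0,4]$, vanishing near $u=0$ and for $u\ge1$. Since $(B\psi,\phi)=J(\nabla u)/u$, Eq. (7) gives

$$\operatorname{div}(\alpha WJ)=-\alpha\beta^2+\alpha W(B\psi,\Xi)+\Big(\alpha'+\frac{2\alpha}{3u}\Big)WJ(\nabla u).$$

We combine this with (8), the bound $|J|\le\beta u$, and

$$W^2\|\Xi\|^2-\alpha\beta W\|\Xi\|\ge-\tfrac14\alpha^2\beta^2 .$$

The result is

$$
\begin{aligned}
W^2\|\nabla\psi\|^2-\operatorname{div}(\alpha WJ)
&\ge\tfrac43W^2|\nabla u|^2+\Big(\alpha-\frac{\alpha^2}{4}\Big)\beta^2-\big|u\alpha'+\tfrac23\alpha\big|\,\beta W|\nabla u|\\
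&\ge w(u)\,\beta W|\nabla u| ,
\end{aligned}\tag{9}
$$

where

$$w=\frac{2}{\sqrt3}\sqrt{\alpha(4-\alpha)}-\big|u\alpha'+\tfrac23\alpha\big| .$$

Now integrate (9) over $Q$ and add the two chiralities. The divergences contribute nothing:

- At infinity, $\alpha(u_\pm)$ vanishes by (4).
- At the axis, $WJ\to0$, because (6) shows that $\beta$ is bounded there.
- On $\partial\Sigma$, the two boundary terms cancel by (4) and Lemma 1.

Provided $w\ge0$, the inequality $\beta\ge u$ and the coarea formula give

$$\int_0^1w(t)\,t\,L(t)\,dt\le\sum_\pm\int_Qw\,\beta W|\nabla u|\,dA\le E. \tag{10}$$

It remains to choose $\alpha$. In the variable $v=u^{2/3}$,

$$w=\frac23\left[\sqrt{3\alpha(4-\alpha)}-\Big|\frac{d(v\alpha)}{dv}\Big|\right].$$

We take the continuous function

$$
\alpha=\begin{cases}
2\zeta^2,\quad \zeta=\max\{0,\,1+\tfrac13\ln6v\}, & 0<v\le1/6,\\[2pt]
1/(3v), & 1/6\le v\le2/3,\\[2pt]
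3(1-v)^2/v, & 2/3\le v\le1 .
\end{cases}
$$

The condition $w\ge0$ holds on each interval.

- On the first, $d(v\alpha)/dv=2\zeta^2+\frac43\zeta\le\frac{10}{3}\zeta$, while $3\alpha(4-\alpha)\ge12\zeta^2$.
- On the second, $v\alpha$ is constant.
- On the third, $|d(v\alpha)/dv|=6(1-v)$. The condition becomes $\alpha\le4(1-v)$, which holds for $v\ge3/7$.

Let $\mathcal T$ be the set of levels $t$ with $1/6\le t^{2/3}\le2/3$. Then

$$I:=\int_{\mathcal T}w(t)\,t\,dt=2\int_{1/6}^{2/3}v\sqrt{v-\tfrac1{12}}\;dv=\frac{91\sqrt7-4}{540\sqrt3}>0.253 .$$

Together with (5), this gives

$$E/I<6\pi G_5M. \tag{11}$$

## V. The necessary condition

By (10), the mean of $L$ over $\mathcal T$ with weight $w(t)t$ is at most $E/I$. So $L(t)<6\pi G_5M$ on a set of levels of positive measure, and Lemma 3 applies to one of them.

For the transverse hyperhoops, (6) and (8) give

$$u|\nabla W|\le\beta+W\|\nabla\psi\|,\qquad|\nabla u|\le\frac{\sqrt3}{2}\|\nabla\psi\| .$$

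Since $w\le4/\sqrt3$, it follows from (10) that

$$\int_0^1w(t)\,t\,\tilde L(t)\,dt\le\sum_\pm\int_Qw\,\big(\beta+W\|\nabla\psi\|\big)W|\nabla u|\,dA\le E+2E .$$

The mean of $2\pi L+4\pi\tilde L$ is therefore at most $14\pi E/I$. Using (11) and Lemma 3, we obtain our main result.

**Theorem 1.** *Let $(\Sigma,h)$ be asymptotically flat, momentarily static, axisymmetric data as in Sec. II, with $\rho\ge0$, ADM mass $M$ and trapped boundary. Then the whole boundary is enclosed by an invariant hypersurface with*

$$V_2^\parallel<12\pi^2G_5M=\frac{3\pi}{4}\,16\pi G_5M. \tag{12}$$

*If every component of $\Omega$ meets the axis, the boundary is also enclosed by a union of three-spheres with*

$$V_2^\parallel+V_2^\perp<84\pi^2G_5M .$$

The second inequality bounds the longitudinal, transverse and tilted hyperhoops at once. Appendix B shows that the smallest admissible value of the factor $3\pi/4$ in (12) is strictly larger than $\pi/2$.

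## VI. Data without axial symmetry

Thin trapped tubes around curves are well known [2,19]. We now wind such a tube densely over a two-sphere. The hyperhoop must then either cover the sphere or descend into a region where the conformal factor is very large.

Let $\Pi\cong\mathbb R^3$ be a hyperplane in $\mathbb R^4$, and let $S_a\subset\Pi$ be a round two-sphere of radius $a$. For a positive measure $\mu$ on $S_a$ of total weight $m=G_5M$, put

$$f(x)=1+\int\frac{d\mu(y)}{|x-y|^2},\qquad \mathbf g(x)=\int\frac{x-y}{|x-y|^3}\,d\mu(y).$$

The metric $f^2\delta$ is vacuum off the support of $\mu$ and has mass $M$. It is symmetric under reflection in $\Pi$. We consider $\mathbf g$ only on $\Pi$, where it is the three-dimensional Coulomb field of $\mu$. Clearly $|\mathbf g|\le f$.

For the uniform measure $\mu_0$, Newton's theorem gives $|\mathbf g|\le m/a^2$ on $\Pi\setminus S_a$. For $x\in S_a$ and $\epsilon<2a$,

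$$\int\min\{|x-y|^{-2},\epsilon^{-2}\}\,d\mu_0(y)=\frac{m}{4a^2}\Big(1+\ln\frac{4a^2}{\epsilon^2}\Big).$$

Fix $\epsilon$ so small that this exceeds $a^2/m$. By continuity, it does so on the closure of a bounded neighbourhood $U$ of $S_a$ in $\Pi$.

There are measures $\mu_j\to\mu_0$, converging weakly, each of which is a smooth positive line density on a smooth simple closed curve $C_j\subset S_a$. To construct them, approximate $\mu_0$ by finitely many point masses, pass a curve through the points, and concentrate the density near them.

The truncated potentials above converge uniformly on $U$, and the fields $\mathbf g$ converge uniformly on $\Pi\setminus U$. For a sufficiently large $j$, which we now fix, we thus have $f\ge a^2/m$ on $U$ and $|\mathbf g|\le2m/a^2$ outside $U$. Since $|\mathbf g|\le f$ and $f\ge1$, in both regions

$$|\mathbf g|\le\frac{2m}{a^2}f^2 .$$

For any closed two-surface in $\Pi$ that encloses $C_j$, Gauss's theorem now gives

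$$4\pi m=\oint\mathbf g\cdot n\,dA_0\le\frac{2m}{a^2}\oint f^2dA_0=\frac{2m}{a^2}V_2 ,$$

where $dA_0$ is the Euclidean area element.

Finally, let $\lambda>0$ be the line density, and consider the tube of Euclidean radius $d$ around $C_j$ in $\mathbb R^4$. Rescaling arc length by $d$ and using dominated convergence, we find

$$d\,f\to\pi\lambda,\qquad d^2\partial_nf\to-\pi\lambda\qquad(d\to0),$$

uniformly along the curve. Also $H_0=2/d+O(1)$. By (2), $d^2f^2H\to-\pi\lambda$, so a thin tube is trapped. Taking it as $\Omega$ proves the following.

**Theorem 2.** *For any $M>0$ and $a>0$, there are conformally flat, momentarily static vacuum data of mass $M$ whose boundary is a single trapped $S^1\times S^2$, such that every hyperhoop in the symmetry plane $\Pi$ that encircles it has $V_2\ge2\pi a^2$.*

The bound applies to the section by $\Pi$ of any hypersurface enclosing the ring, including an apparent horizon. These hyperhoops encircle the entire source, so replacing $M$ by the enclosed mass $M_{\rm in}$ of Ref. [3] changes nothing. The example concerns the requirement "in every direction". It does not address the sweep-out version of Ref. [8].

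## VII. The sufficient condition

We now perturb the Schwarzschild data so that all sections of a surface just outside the horizon become smaller than $16\pi G_5M$. We then remove the horizon by placing the matter in a shell.

Set $G_5M=1$ and write $x=e^y\theta$, with $\theta\in S^3$ and $\xi$ the angle from the $z$-axis. The function

$$Y=8\cos^3\xi-4\cos\xi$$

is an odd spherical harmonic with $\Delta Y=-15Y$ and mean square $1$ on $S^3$. Let $Z=Z_2+Z_4+Z_6$ be a sum of axisymmetric harmonics of the indicated degrees, to be chosen below. For small $\epsilon>0$ define

$$F=\cosh y+3\epsilon e^{-4y}Y+\epsilon^2\sum_le^{-(l+1)y}Z_l ,$$

$$f_{\rm out}=2F/r,\qquad f_{\rm in}=2-2\epsilon+2\epsilon r^3Y .$$

Both $f_{\rm out}$ and $f_{\rm in}$ are harmonic, and $f_{\rm out}^2\delta=4F^2(dy^2+d\Omega_3^2)$. We foliate $\mathbb R^4\setminus\{0\}$ by the surfaces

$$S_\tau:\ y=\tau+2\epsilon Y .$$

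### A. Absence of a horizon

In the product metric $dy^2+d\Omega_3^2$, the leaves have mean curvature $30\epsilon Y+O(\epsilon^2)$. Adding the normal derivative of $3\ln F$, we obtain for $\tau\ge0$ in the outer metric

$$2FH=3\tanh\tau+\epsilon Yk(\tau)+O(\epsilon^2),$$

$$k(\tau)=30+6\operatorname{sech}^2\tau+9\big(e^{-4\tau}\operatorname{sech}\tau\big)' .$$

The error is uniform in $\tau$. The function $k$ is bounded and $k(0)=0$, so $|k|\le C\tanh\tau$. Hence $2FH\ge\epsilon$ for all $\tau\ge\epsilon/2$ when $\epsilon$ is small.

In the inner metric, the right-hand side of (2) is $6r^{-1}(1+O(\epsilon))$ on all leaves with $\tau\le2\epsilon$.

For $0\le\tau\le2\epsilon$ we have

$$\Phi:=f_{\rm out}-f_{\rm in}=2(\epsilon-\tau)+O(\epsilon^2).$$

Let $\chi(\Phi)$ be a smooth concave function equal to $\min\{\Phi,0\}$ for $|\Phi|\ge\epsilon^2$. Define

$$f=\begin{cases}f_{\rm in},&\tau\le\epsilon/2,\\ f_{\rm in}+\chi(\Phi),&\epsilon/2\le\tau\le3\epsilon/2,\\ f_{\rm out},&\tau\ge3\epsilon/2 .\end{cases}$$

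This is a smooth positive function on $\mathbb R^4$. In the shell, $\Delta f=\chi''|\nabla\Phi|^2\le0$. So $\rho\ge0$, all the matter lies in the shell, and $G_5M=1$.

In the shell, $(f,\nabla f)$ is a convex combination of the inner and outer values, with weights $1-\chi'$ and $\chi'$, apart from a term $\chi-\Phi\chi'=O(\epsilon^2)$ in $f$. The right-hand side of (2) is linear in $(f,\nabla f)$. Therefore $H>0$ on every leaf.

Any closed hypersurface touches a leaf from inside at the point where $\tau$ is largest, and it has $H>0$ there. No trapped surface or apparent horizon exists.

### B. Areas of the hyperhoops

The surface $S=S_{2\epsilon}$ encloses all the matter and is strictly convex in the flat coordinates. On it $y=2\epsilon(1+Y)$, and

$$F^2=1+6\epsilon Y+\epsilon^2(4-40Y-35Y^2+2Z)+O(\epsilon^3).$$

Cut $S$ by a hyperplane $x\cdot\omega=t$, where $|\omega|=1$, and suppose first that $|t|\le1/2$. Parametrize the section by

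$$\theta=p\cos\gamma+\omega\sin\gamma,\qquad\sin\gamma=te^{-y},$$

where $p$ runs over the great two-sphere orthogonal to $\omega$. A bar will denote the mean over $p$, and $\nabla^\parallel$ the gradient along that sphere.

To second order in $(\epsilon,t)$, the area element in the product metric is $1-t^2+2\epsilon^2|\nabla^\parallel Y|^2$. To first order, $Y(\theta)=Y(p)+t\,\partial_\omega Y(p)$.

On the great sphere, $\cos\xi$ is uniformly distributed in $[-\kappa,\kappa]$, where $\kappa^2=1-\omega_z^2$. It follows that $\overline Y=0$ and

$$\overline{\partial_\omega Y}=(8\kappa^2-4)\,\omega_z=-Y(\omega).$$

The area is smooth in $(\epsilon,t,\omega)$ and equals $16\pi(1-t^2)$ at $\epsilon=0$. Collecting terms, we obtain

$$\frac{V_2}{16\pi}=1-\big(t+3\epsilon Y(\omega)\big)^2+\epsilon^2\big(P+2\overline Z\big)+O(\epsilon^3+\epsilon t^2), \tag{13}$$

where

$$P(\omega)=4+9Y(\omega)^2+2\,\overline{|\nabla^\parallel Y|^2}-35\,\overline{Y^2}.$$

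Since $|\nabla^\parallel Y|^2=(\kappa^2-\cos^2\xi)(24\cos^2\xi-4)^2$, the function $P$ is an even polynomial of degree at most six in $\omega_z$.

On averaging over $\omega$, the tangential gradient supplies two thirds of the mean of $|\nabla Y|^2$, which is $15$. The mean of $P$ is therefore

$$4+9+20-35=-2 .$$

For even $l$, the Funk–Hecke formula gives $\overline{Z_l}=(-1)^{l/2}Z_l(\omega)/(l+1)$. We can thus choose $Z$ so that $P+2\overline Z=-2$ for every $\omega$. The quadratic part of (13) is then negative definite, uniformly in $\omega$, and it dominates the remainder for small $\epsilon$.

For $|t|\ge1/2$, the section is a convex surface inside a three-ball of squared radius $3/4+O(\epsilon)$, and $f=2+O(\epsilon)$ on it. Hence $V_2\le12\pi+O(\epsilon)$. We have proved the following.

**Theorem 3.** *There are smooth, conformally flat, axisymmetric, momentarily static data on $\mathbb R^4$ with $\rho\ge0$ and no apparent horizon, in which all the matter lies inside a convex hypersurface whose every hyperplane section has $V_2<16\pi G_5M$.*

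## VIII. Summary

For momentarily static, axisymmetric data in five dimensions, the necessary part of the hyperhoop conjecture holds in general:

$$\text{Necessary condition:}\qquad V_2<\frac{3\pi}{4}\,16\pi G_5M .$$

The optimal factor is larger than $\pi/2$ and at most $3\pi/4$. Without axial symmetry there is no finite factor, even for a connected trapped surface in conformally flat vacuum data. The inequality $V_2\le16\pi G_5M$ is not sufficient for a horizon, even when imposed on all sections of a convex body.

Several questions remain. We have not determined the optimal factor, nor whether $\pi/2$ is valid for data that are both axisymmetric and conformally flat. The violation in Theorem 3 is small, and it does not exclude a sufficient condition with a smaller constant. Data with nonzero extrinsic curvature are not treated here.

## Appendix A: Extension to $D$ dimensions

Let $n=D-1\ge4$ and $k=n-2$. Consider data on $\mathbb R^n\setminus\Omega$ as in Sec. II, with decay rate $p>(n-2)/2$ and symmetry group $SO(n-1)$. The orbits are $k$-spheres, and the longitudinal hyperhoop has volume

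$$V_{D-3}=|S^{k-1}|\int_cW^{k-1}ds .$$

For odd $n$, use two copies of the spinor bundle, exchanged by Clifford multiplication, as the two chiralities. The result (3) holds with a constant depending on $D$ [15]. Take $|\psi_0|=1$.

Equation (6) becomes $WT\psi=B\psi+\frac k2\nabla W\cdot\psi$, with $\beta\ge\frac k2u\ge u$. The calculation of Lemma 1 gives

$$\operatorname{div}(W^{k-1}J)=\frac2kW^{k-2}\big[W(B\psi,N\psi)-(k-1)\beta^2\big].$$

Fix a nonzero smooth function $\zeta\ge0$ with compact support in $(0,1)$. Multiply by $\zeta(u)^2$, integrate, and add the chiralities. The boundary terms vanish as in Sec. IV, and

$$(k-1)\sum_\pm\int\zeta^2\beta^2W^{k-2}dA\le\sum_\pm\int\zeta\beta W^{k-1}\big(\zeta\|N\psi\|+k|\zeta'|u|\nabla u|\big)dA .$$

Now $k\ge2$, $\|N\psi\|\le\sqrt2\|\nabla\psi\|$ and $|\nabla u|\le\|\nabla\psi\|$. The Cauchy–Schwarz inequality therefore bounds the left-hand side by a constant times

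$$\sum_\pm\int W^k\|\nabla\psi\|^2dA ,$$

which is at most a constant times $G_DM$. A second application gives

$$\sum_\pm\int\zeta\,u\,W^{k-1}|\nabla u|\,dA\le C\,G_DM .$$

By the coarea formula and the construction in Lemma 3, an enclosing hypersurface exists with

$$V_{D-3}\le C_DG_DM ,$$

where $C_D$ depends only on $D$.

Theorem 2 extends as well. Take $h=f^{4/(n-2)}\delta$ with $f=1+\int|x-y|^{2-n}d\mu$, and let $S_a$ be an $(n-2)$-sphere in $\Pi\cong\mathbb R^{n-1}$. The volume element of a hyperhoop is still $f^2dA_0$. The Coulomb field in $\Pi$ still obeys $|\mathbf g|\le f$, and the uniform potential still diverges on $S_a$.

Near a curve, $f$ grows like $d^{3-n}$. Thin tubes are therefore trapped, because

$$(n-2)-\frac{2(n-1)(n-3)}{n-2}<0\qquad(n\ge4).$$

The argument of Sec. VI gives $V_{D-3}\ge\frac12|S^{n-2}|a^{n-2}$ at any fixed mass.

## Appendix B: The factor $\pi/2$ can be exceeded

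We deform the line source of Refs. [2,3] away from conformal flatness. Consider

$$dl^2=W^2\left[e^{2\sigma}\frac{dR^2+dz^2}{R^2}+d\vartheta^2+\sin^2\vartheta\,d\varphi^2\right].$$

With $\Delta=\partial_R^2+\partial_z^2$, the condition $\rho\ge0$ reads

$$-3\Delta W\ge\Big(\Delta\sigma+\frac{1-e^{2\sigma}}{R^2}\Big)W. \tag{B1}$$

A segment of length $2b$ with a point mass at each end corresponds to $\sigma=0$ and the harmonic function

$$W_0=R+\frac1\pi\int_{-b}^b\frac{R\,dz'}{R^2+(z-z')^2}+\sum_\pm\frac{R}{R^2+(z\mp b)^2}.$$

Let $\eta(R)\ge0$ be a nonzero smooth function supported in $(2,3)$. Let $\kappa(z)$ be a cutoff equal to $1$ for $|z|\le b$ and to $0$ for $|z|\ge b+1$. Let $\tilde\eta\ge0$ and $\tilde\kappa\ge0$ be cutoffs equal to $1$ on the supports of $\eta$ and $\kappa$, and supported in $(2,3)$ and $|z|\le b+2$ respectively. All derivative bounds are independent of $b$. Put

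$$\sigma=-\epsilon\eta\kappa,\qquad j=\frac13\Big(\Delta\sigma-\frac{2\sigma}{R^2}\Big)W_0+C\epsilon^2\tilde\eta\tilde\kappa,\qquad W=W_0+W_1 ,$$

where $W_1$ is the decaying solution of $-\Delta W_1=j$ that vanishes on the axis.

The Green function of the half-plane integrates over $z'$ to $\min\{R,R'\}$. Hence $W_1=O(\epsilon\min\{R,1\})$, uniformly in $b$. The terms of first order in (B1) cancel, and (B1) holds for a fixed large $C$ and all small $\epsilon$.

These data have a trapped boundary. Near the segment, $\sigma=0$ and $f=W/R$. On a small sphere of radius $r$ about an end point, (2) has the sign of $f+r\partial_rf$. The point mass contributes $-r^{-2}$ to this quantity. The rest is bounded, because the potential of a half-line is homogeneous of degree $-1$. So these spheres are trapped away from the segment. A sufficiently thin tube joining them is trapped by the calculation in Sec. VI. The re-entrant edges of the union can be rounded while keeping $H<0$ [20].

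Now fix $\epsilon$ and let $b\to\infty$. As $b-|z|\to\infty$, we have $W_0\to R+1$ for bounded $R$, and

$$j\to\bar j(R)=-\frac\epsilon3\Big(\eta''-\frac{2\eta}{R^2}\Big)(R+1)+C\epsilon^2\tilde\eta .$$

Integration by parts gives

$$j_0:=\int\bar j\,dR=\frac{2\epsilon}3\int\eta\,\frac{R+1}{R^2}\,dR+O(\epsilon^2),$$

$$j_1:=\int R\bar j\,dR=\frac{2\epsilon}3\int\frac{\eta}{R}\,dR+O(\epsilon^2).$$

Thus $j_0>j_1$ for small $\epsilon$. The mass satisfies

$$\pi G_5M=2b+2\pi+\int Rj\,dR\,dz=2b\,\big(1+j_1+o(1)\big).$$

For $R\le2$, the limit of $W$ is $(1+j_0)R+1$, uniformly in $R$. There

$$W^2e^\sigma/R\ge4(1+j_0)-o(1).$$

For $R\ge2$, the same quantity is at least $9/2-O(\epsilon)-o(1)$, which is larger.

Every enclosing curve crosses each line $z=\text{const}$ with $|z|\le b$. Consequently

$$V_2^\parallel=2\pi\int_c\frac{W^2e^\sigma}{R}\sqrt{dR^2+dz^2}\ge16\pi b\,\big(1+j_0-o(1)\big).$$

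The infimum over all enclosing curves therefore obeys

$$\liminf_{b\to\infty}\frac{\inf V_2^\parallel}{16\pi G_5M}\ge\frac\pi2\,\frac{1+j_0}{1+j_1}>\frac\pi2 .$$
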